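\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\OVA}{O_{\rm value}}
\newcommand{\OED}{O_{\rm edge}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\osc}{\operatorname{osc}}

\title{Hypergraph Sparsification with a Near-Optimal Number of Cut and Edge Sampling Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph on $n$ vertices can have exponentially many edges. Chen, Khanna, and Nagda (2021) showed that a $(1\pm\eps)$-approximate cut sparsifier can nevertheless be found quickly, given queries that return the value of a cut and a random edge crossing it. Their algorithm makes $\tilde O(n^4/\eps^2)$ queries and takes $O(n^{10}/\eps^7)$ time. We give an algorithm that makes $O(n\log n/\eps^2)$ queries and takes $\tilde O(n^2/\eps^2)$ time, for arbitrary ranks and weights. We also construct spectral sparsifiers with $\tilde O(n/\eps^2)$ queries.

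We then show that none of the exponents in the bound $n\log n/\eps^2$ can be lowered, including that of the logarithm: for every $\gamma>0$ and all small enough $\eps\ge 1/n$, weighted hypergraphs require $n(\log n/\eps^2)^{1-\gamma}$ queries. Finally, Chen, Khanna, and Nagda asked whether value queries alone can yield some data structure that approximates all cuts. We prove that this takes $n^{\Omega(\log(1/\eps))}$ queries.
\end{abstract}

\section{Introduction}

A cut sparsifier replaces a large network by a small reweighted subnetwork in which each cut keeps its weight up to a factor of $1\pm\eps$. Bencz\'ur and Karger~\cite{BK} proved that every $n$-vertex graph has one with $O(n\log n/\eps^2)$ edges. For hypergraphs of rank (largest edge size) $r$, Kogan and Krauthgamer~\cite{KK} obtained $O(n(r+\log n)/\eps^2)$ edges. Chen, Khanna, and Nagda~\cite{CKN20} reduced this to $O(n\log n/\eps^2)$, which is the best size bound we know of. These constructions read the whole hypergraph, whose size may be exponential in $n$.

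In later work~\cite{CKN21}, Chen, Khanna, and Nagda avoided this cost by using two oracles. Let $\delta(S)$ be the set of edges crossing the cut $(S,\bar S)$ in a hypergraph $H=(V,E,w)$. On input $S$, the oracle $\OVA$ returns $w(\delta(S))$, and the oracle $\OED$ returns an edge $e\in\delta(S)$ with probability $w_e/w(\delta(S))$. Their algorithm makes $\tilde O(n^4/\eps^2)$ queries and takes $O(n^{10}/\eps^7)$ time, and we know of no later work that improves on it for general hypergraphs. For graphs, $\tilde O(n)$ value queries suffice when $\eps$ is fixed~\cite{RSW,PRW}. Those algorithms recover edges from cut values, which is impossible in hypergraphs. Recently, Chakrabarty and Liao~\cite{CL} found the connected components of a hypergraph with $O(n)$ value queries, and found connectivity certificates for special classes of hypergraphs.

Our main result brings the number of queries down to the size bound of~\cite{CKN20}.

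\begin{theorem}\label{thm:main}
Let $H$ be a weighted hypergraph on $n$ vertices, and let $0<\eps<1$. With high probability, a $(1\pm\eps)$-approximate cut sparsifier of $H$ with $O(n\log n/\eps^2)$ edges can be constructed using $O(n\log n/\eps^2)$ queries to $\OVA$ and $\OED$, in $O(n^2\log n/\eps^2+n^2\log^2 n)$ time.
\end{theorem}

The bounds do not depend on the rank, the number of edges, or the weights. For fixed $\eps$ the running time is nearly optimal, since listing a sparsifier can take $\Omega(n^2)$ time: if $|X|=n/2$ and the edges are $X\cup\{v\}$ for $v\notin X$, then all of them must be kept.

The algorithm of~\cite{CKN21} splits the vertex set from the top down by submodular minimization. Ours merges vertices from the bottom up. We let each edge arrive in continuous time at a rate equal to its weight, and observe that the arrivals crossing a given partition can be generated with $O(1)$ queries each. We insert them greedily into a stack of $O(\log n)$ partitions, much as in the forest decompositions of~\cite{NI} and the streaming algorithm of~\cite{GKK}. Each arrival causes a merge, so there are $O(n\log n)$ arrivals. The main step is to prove that weakly connected vertices take a long time to merge in the last partition. The merge times can therefore serve as sampling rates.

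Since graphs have sparsifiers with $O(n/\eps^2)$ edges~\cite{BSS}, one might hope for $O(n/\eps^2)$ queries. We show that this is impossible, even if the output need not be a hypergraph. Call $\tilde f:2^V\to\mathbb R$ a \emph{cut estimator} if $|\tilde f(S)-w(\delta(S))|\le\eps\, w(\delta(S))$ for all $S$.

\begin{theorem}\label{thm:lb}
For every $\gamma>0$ there is an $\eps_0>0$ such that the following holds as $n\to\infty$, uniformly for $1/n\le\eps\le\eps_0$. For any randomized algorithm making at most $n(\log n/\eps^2)^{1-\gamma}$ queries to $\OVA$ and $\OED$, there is a weighted $n$-vertex hypergraph on which it outputs a cut estimator with probability $o(1)$.
\end{theorem}

Value queries alone cannot produce a sparsifier, because they do not determine the edges. The concluding question of~\cite{CKN21} is whether they can efficiently produce a cut estimator. The next theorem rules out $\mathrm{poly}(n,1/\eps)$ queries, and indeed every bound of the form $g(\eps)\cdot n^{O(1)}$.

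\begin{theorem}\label{thm:value}
Let $2^{-n^{1/3}}\le\eps\le 1/32$. For any randomized algorithm making at most $n^{\log(1/\eps)/24}$ queries, all to $\OVA$, there is an unweighted $n$-vertex hypergraph (with parallel edges) on which it outputs a cut estimator with probability at most $1/2+o(1)$.
\end{theorem}

\noindent\textbf{Hypergraph Spectral Sparsification:}
For $x\in\mathbb R^V$, put $\osc_e(x)=\max_{u,v\in e}|x_u-x_v|$ and $\En_H(x)=\sum_e w_e\osc_e(x)^2$. A reweighted subhypergraph $H'$ is a $(1\pm\eps)$-\emph{spectral sparsifier} if $|\En_{H'}-\En_H|\le\eps\En_H$ everywhere. Lee~\cite{Lee} and Jambulapati, Liu, and Sidford~\cite{JLS} showed that $O(n\log n\log r/\eps^2)$ edges suffice. (A recent preprint~\cite{LZ} claims to remove the factor $\log r$; we do not use it.) With $\OVA$ and $\OED$, the spectral algorithm of~\cite{CKN21} makes $\tilde O(n^8/\eps^2)$ queries. We make this nearly linear as well.

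\begin{theorem}\label{thm:spectral}
Let $H$ be a weighted hypergraph on $n$ vertices, let $r\le n$ be a given upper bound on its rank, and let $0<\eps<1$. With high probability, a $(1\pm\eps)$-spectral sparsifier with $O(n\log n\log r/\eps^2)$ edges can be constructed using $O(n\log^2 n\log r\,(\eps^{-2}+\log n))$ queries to $\OVA$ and $\OED$, in $\tilde O(n^3/\eps^2)$ time.
\end{theorem}

The idea is to approximate the effective resistance metric by a sum of cuts, so that sampling by resistance becomes sampling from cuts.

\medskip\noindent\textbf{Organization:}
Section~\ref{sec:prelim} collects notation and background. Sections~\ref{sec:cut} and~\ref{sec:spectral} prove Theorems~\ref{thm:main} and~\ref{thm:spectral}. Section~\ref{sec:lb} proves the two lower bounds, and Section~\ref{sec:end} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

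Edges have at least two vertices and positive weights, and parallel copies are represented by an integer weight. For a partition $P$, let $|P|$ be its number of parts and $\delta(P)$ the set of edges meeting at least two parts. We write $\delta_X$ in place of $\delta$ when only edges contained in $X$ are counted. The coarsest common refinement of $P$ and $Q$ is $P\wedge Q$, and their finest common coarsening is $P\vee Q$. The bipartite intersection graph of the parts has $|P\wedge Q|$ edges and $|P\vee Q|$ components, so
\begin{equation}\label{eq:lattice}
|P\wedge Q|+|P\vee Q|\ge |P|+|Q|.
\end{equation}

We write $\log$ for $\log_2$. ``With high probability'' means with probability $1-O(n^{-c})$, where $c$ is any constant fixed in advance, and $C$ denotes a sufficiently large constant. Arithmetic on reals and sampling a uniform or exponential variable take unit time. The oracle $\OED$ need not reveal the weight of the edge it returns.

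\subsection{Hypergraph Cut Sparsification}

We measure the strength of an edge using partitions, following Quanrud~\cite{Q} and Khanna, Putterman, and Sudan~\cite{KPS}. The two lemmas below are variants of their results, and we prove them in the form we need.

A set $X$ is \emph{$k$-solid} if $w(\delta_X(R))\ge k(|R|-1)$ for every partition $R$ of $X$. A partition $Q$ of $V$ is \emph{$k$-sparse} if, for any $m\ge1$ of its parts, the edges of $\delta(Q)$ contained in their union have weight at most $k(m-1)$.

\begin{lemma}\label{lem:chain}
There are partitions $Q_j$, $j\in\mathbb Z$, such that $Q_{j+1}$ refines $Q_j$, each $Q_j$ is $2^j$-sparse, and its parts are $2^j$-solid. The parts are the connected components for all small $j$, and singletons for all large $j$.
\end{lemma}

\begin{proof}
When $2^j\le\min_e w_e/n$, take the components. Given $Q_j$, form $Q_{j+1}$ by splitting each part $X$ according to a partition $R$ that minimizes $w(\delta_X(R))-2^{j+1}|R|$. Splitting a part of $R$ further cannot lower this quantity, so the new parts are $2^{j+1}$-solid. Merging parts cannot lower it either, so any $m$ parts of $R$ contain weight at most $2^{j+1}(m-1)$ of $\delta_X(R)$. Now take $m$ parts of $Q_{j+1}$ that lie in $m'$ parts of $Q_j$. The edges of $\delta(Q_{j+1})$ inside their union weigh at most $2^j(m'-1)+2^{j+1}(m-m')\le2^{j+1}(m-1)$. Finally, only singletons are $2^j$-solid once $2^j>w(E)$.
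\end{proof}

Fix these partitions. For a set $A$ of at least two vertices in one component, its \emph{strength} $\kappa(A)$ is the largest $2^j$ such that $A$ lies in a part of $Q_j$.

\begin{lemma}\label{lem:cutsample}
Let $\rho=C\log n/\eps^2$, and fix numbers $t_e\ge\rho/\kappa(e)$. Let $N_e$ be independent Poisson variables with means $w_et_e$. With high probability, the weights $w'_e=N_e/t_e$ define a $(1\pm\eps)$-approximate cut sparsifier.
\end{lemma}

\begin{proof}
Put $u_e=w_e/\kappa(e)$ and $u'_e=w'_e/\kappa(e)$. Fix a part $X$ of some $Q_j$. We first show that
\begin{equation}\label{eq:unit}
u(\delta_X(R))\ge|R|-1\quad\text{for every partition $R$ of $X$.}
\end{equation}
For $i\ge j$, restrict $Q_i$ to $X$ and put $R_i=R\vee Q_i$. An edge that lies in a part of $Q_i$ and crosses $R_{i+1}$ has strength $2^i$ and crosses $R$. By solidity and~\eqref{eq:lattice}, these edges have $u$-weight at least
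$|R_{i+1}\wedge Q_i|-|Q_i|\ge|R_{i+1}|-|R_i|$.
Since $R_j=\{X\}$ and $R_i=R$ for large $i$, summing over $i$ gives~\eqref{eq:unit}.

Next we count cuts by Karger's contraction argument. Fix an integer $\alpha\ge1$ and start from the singletons of $X$. While there are $m>\alpha+1$ parts, choose a crossing edge inside $X$ with probability proportional to $u$, and merge two parts that it meets. By~\eqref{eq:unit}, a set $S$ with $u(\delta_X(S))\le\alpha$ remains a union of parts with probability at least $\prod_{m=\alpha+2}^{|X|}(1-\frac{\alpha}{m-1})\ge n^{-\alpha}$. Hence there are at most $2^{\alpha+1}n^\alpha$ such sets.

For $\emptyset\ne S\subsetneq X$, the variable $u'(\delta_X(S))$ is a combination of independent Poisson variables with coefficients in $[0,1/\rho]$, and its mean is $a=u(\delta_X(S))\ge1$. By the Chernoff bound, it lies outside $(1\pm\eps)a$ with probability at most $2e^{-\eps^2\rho a/3}$. There are fewer than $2n$ distinct sets $X$, so a union bound shows that all these cuts are preserved with high probability. The lemma follows from the identity
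\[
w(\delta(S))=\sum_{j\in\mathbb Z}2^{j-1}\sum_{X\in Q_j}u(\delta_X(S\cap X))
\]
and the same identity for $w'$ and $u'$.
\end{proof}

\subsection{Hypergraph Spectral Sparsification}

In a connected weighted graph $G$, the effective resistance $R_G$ is a metric, and $1/R_G(u,v)=\min\{\En_G(x):x_u-x_v=1\}$. For a vertex set $e$, put $R_G(e)=\max_{u,v\in e}R_G(u,v)$, so that $\osc_e(x)^2\le R_G(e)\En_G(x)$. We use three known results.

\begin{lemma}[\cite{Lee}]\label{lem:lee}
Let $a_1,\dots,a_m\in\mathbb R^n$ be unit vectors. Let $N_j(y)=\max_{i\in I_j}\beta_{ij}|\langle a_i,y\rangle|$, where $|I_j|\le D$ and $\beta_{ij}\in[0,1]$. For any subset $Y$ of the Euclidean unit ball and independent uniform signs $\sigma_j$,
\[
\Ex\sup_{y\in Y}\sum_j\sigma_jN_j(y)^2\le O\big(\sqrt{\log(m+n)\log(2D)}\big)\,\sup_{y\in Y}\Big(\sum_jN_j(y)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{lemma}[Talagrand's inequality; see~\cite{BLM}]\label{lem:tal}
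Let $X_1,\dots,X_M$ be i.i.d., and let $f$ range over a separable class of functions with values in $[0,b]$ and $M\operatorname{Var}f(X_1)\le v$. Put $\Delta=\sup_f|\sum_j(f(X_j)-\Ex f(X_j))|$. Then $\Delta\le2\Ex\Delta+O(\sqrt{vs}+bs)$ with probability at least $1-e^{-s}$.
\end{lemma}

\begin{lemma}[\cite{Bou,LLR}]\label{lem:bourgain}
Given a metric $R$ on $n$ points, one can compute $D=O(\log^2n)$ real $1$-Lipschitz functions $g_i$ in $\tilde O(n^2)$ time such that, with high probability, $\frac{C\log n}{D}\sum_i|g_i(u)-g_i(v)|\ge R(u,v)$ for all $u,v$.
\end{lemma}

The next two lemmas adapt the sampling framework of~\cite{Lee,JLS}.

\begin{lemma}\label{lem:specsample}
Let $H$ have rank at most $r$, let $G$ be any connected graph on $V$, and let $d(e)\ge R_G(e)$ for $e\in E$. Put $Z=\sum_ew_ed(e)$, $\rho=C\log n\log r/\eps^2$, and $M=\lceil\rho Z\rceil$. Form $H'$ from $M$ independent samples, each of which equals $e$ with probability $w_ed(e)/Z$ and then receives weight $Z/(Md(e))$. With high probability, $|\En_{H'}-\En_H|\le\eps(\En_H+\En_G)$.
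\end{lemma}

\begin{proof}
Let $\Delta$ be the supremum of $|\En_{H'}(x)-\En_H(x)|$ subject to $\En_H(x)+\En_G(x)\le1$. For such $x$, the vector $y=L_G^{1/2}x$ lies in the unit ball, where $L_G$ is the Laplacian. Moreover, $x_u-x_v=\sqrt{R_G(u,v)}\langle a_{uv},y\rangle$ for unit vectors $a_{uv}$. So sample $j$ contributes $(Z/M)N_j(y)^2$ to $\En_{H'}(x)$, with $N_j$ as in Lemma~\ref{lem:lee} and $D\le r^2$. Symmetrization and that lemma give
\[
\Ex\Delta\le O\big(\sqrt{\log n\log r/\rho}\big)\sqrt{1+\Ex\Delta},
\]
and hence $\Ex\Delta\le\eps/4$. Each contribution lies in $[0,1/\rho]$, and their means sum to at most $1$. Now apply Lemma~\ref{lem:tal} with $b=v=1/\rho$ and $s=\Theta(\log n)$.
\end{proof}

\begin{lemma}\label{lem:balance}
Given an explicit connected hypergraph $A$ with $m$ edges and weights $w^A$, one can compute in $\tilde O(n^3+mn^2)$ time a connected graph $G$ with $\En_G\le\En_A$ and $\sum_ew^A_eR_G(e)\le2n$.
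\end{lemma}

\begin{proof}
We use the fixed-point iteration of~\cite{JLS}. Let $p^1_e$ be the uniform distribution on pairs $f\subseteq e$. Let $G_t$ give the pair $f$ weight $\sum_ew^A_ep^t_e(f)$, and set
\[
s^t_e=\sum_{f\subseteq e}p^t_e(f)R_{G_t}(f),\qquad p^{t+1}_e(f)=p^t_e(f)R_{G_t}(f)/s^t_e.
\]
Then $\En_{G_t}\le\En_A$, and $\sum_ew^A_es^t_e=n-1$ by Foster's theorem. Let $G$ be the average of $G_1,\dots,G_T$, where $T=\lceil2\log n\rceil$. Since $1/R_G(f)$ is concave in the weights, the AM--GM inequality gives, for $f\subseteq e$,
\[
R_G(f)\le\prod_tR_{G_t}(f)^{1/T}=\Big(\frac{p_e^{T+1}(f)}{p_e^1(f)}\prod_ts^t_e\Big)^{1/T}\le\frac2T\sum_ts^t_e.
\]
Multiply by $w_e^A$ and sum over $e$.
\end{proof}

\section{Cut Sparsification with $O(n\log n/\eps^2)$ Queries}\label{sec:cut}

To apply Lemma~\ref{lem:cutsample}, we need rates $t_e\ge\rho/\kappa(e)$ with $\sum_ew_et_e=O(\rho n)$, and a way to sample at those rates. Both come from the following primitive.

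\subsection{Generating the Edges That Cross a Partition}

The \emph{stream} of a partition $P$ consists of independent Poisson processes, one of rate $w_e$ for each $e\in\delta(P)$. A \emph{random union} of $P$ includes each part independently with probability $1/2$. It cuts an edge $e$ that meets $j\ge2$ parts with probability $\pi_e=1-2^{1-j}\ge1/2$.

\begin{algorithm}[ht]
\KwIn{A partition $P$ and a positive number $U\ge w(\delta(P))$.}
Advance the clock by an exponential variable of rate $2U$\;
Choose a random union $S$ of $P$, and query $\OVA$ on $S$\;
With probability $w(\delta(S))/U$, query $\OED$ on $S$ to get an edge $e$; otherwise stop\;
With probability $1/(2\pi_e)$, report an arrival of $e$\;
\caption{One trial of the stream of $P$}\label{alg:trial}
\end{algorithm}

\begin{lemma}\label{lem:stream}
With $O(\log n)$ value queries we can find a number $U_P$ that, with high probability, satisfies $w(\delta(P))\le U_P\le4w(\delta(P))$. If this holds and $U_P>0$, then repeating Algorithm~\ref{alg:trial} with $U=U_P$ generates the stream of $P$ exactly, and each trial gives an arrival with probability at least $1/8$.
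\end{lemma}

\begin{proof}
Put $W=w(\delta(P))$. The cut value of a random union is at most $W$ and has mean at least $W/2$. It is therefore at least $W/4$ with probability at least $1/3$. Let $U_P$ be four times the largest of $C\log n$ such values. A trial reports $e\in\delta(P)$ with probability
\[
\sum_{S:\,e\in\delta(S)}\Pr[S]\cdot\frac{w(\delta(S))}{U}\cdot\frac{w_e}{w(\delta(S))}\cdot\frac1{2\pi_e}=\frac{w_e}{2U}.
\]
These probabilities sum to $W/(2U)\ge1/8$. Trials occur at rate $2U$, so Poisson thinning gives the stream of $P$.
\end{proof}

We will compute $U_P$ for at most $n$ partitions. In the analysis, we imagine that an incorrect estimate is replaced by a correct one. With high probability this changes nothing.

\subsection{Merge Times and Strengths}

Put $K=\lceil C\log n\rceil$, and run Algorithm~\ref{alg:merge}.

\begin{algorithm}[ht]
Set each of $P_0,\dots,P_K$ to the partition into singletons, and compute $U_{P_K}$\;
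\While{$U_{P_K}>0$}{
Run the stream of $P_K$ until an edge $e$ arrives\;
Find the least $i$ with $e\in\delta(P_i)$, and merge two parts of $P_i$ that meet $e$\;
If $i=K$, record the merge and its time, and compute $U_{P_K}$ again\;
}
\caption{Computing merge times}\label{alg:merge}
\end{algorithm}

In line 4 we say that the arrival is \emph{placed in layer $i$}. Only two parts are merged, however many the edge meets. At the end, the parts of $P_K$ are the components of $H$. For a set $A$ of at least two vertices in one component, let $\tau(A)$ be the first time at which $A$ lies in a part of $P_K$. For each nonfinal value $P$ of $P_K$, let $\ell_P$ be the length of time for which $P_K=P$.

The following lemma is the heart of the analysis.

\begin{lemma}\label{lem:delay}
Let $Q$ be a fixed $k$-sparse partition. With probability at least $1-n(kt)^K/K!$, the partition $P_K$ refines $Q$ at time $t$.
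\end{lemma}

\begin{proof}
Let $x_i(t)$ count the arrivals from $\delta(Q)$ placed in layer $i$ by time $t$, and put $J_i=P_i\vee Q$. Initially $J_i=Q$. An arrival contained in a part of $Q$ leaves $J_i$ unchanged. Any other arrival placed in layer $i$ lowers $|J_i|$ by at most one. Hence $|Q|-|J_i|\le x_i$ at all times.

An edge can be placed in layer $i+1$ only if it lies in a part of $P_i$, and thus in a part of $J_i$. Apply sparsity to each part of $J_i$. The edges of $\delta(Q)$ that lie in these parts weigh at most $k(|Q|-|J_i|)\le kx_i$ in total. So $x_{i+1}$ increases at rate at most $kx_i$, and
\[
\Ex x_{i+1}(t)\le k\int_0^t\Ex x_i(s)\,ds.
\]
Since $x_0\le n$, induction gives $\Ex x_K(t)\le n(kt)^K/K!$. If $x_K(t)=0$, then $J_K=Q$, which means that $P_K$ refines $Q$.
\end{proof}

\begin{lemma}\label{lem:times}
With high probability, Algorithm~\ref{alg:merge} makes $O(Kn)$ queries, $\sum_PU_P\ell_P=O(Kn)$, and $\tau(A)\ge K/(12\kappa(A))$ for every set $A$ on which $\tau$ is defined.
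\end{lemma}

\begin{proof}
Each arrival causes a merge, so there are fewer than $(K+1)n$ arrivals. Given the past, each trial gives an arrival with probability at least $1/8$. So with high probability there are at most $16(K+1)n$ trials. The estimates $U_P$ cost another $O(n\log n)$ queries. The sum $\sum_P2U_P\ell_P$ consists of one independent exponential variable of mean $1$ per trial, so it is $O(Kn)$ with high probability.

There are fewer than $n$ indices $j$ with $Q_{j+1}\ne Q_j$. For each of them, apply Lemma~\ref{lem:delay} to $Q_{j+1}$ at time $t=K/(6\cdot2^{j+1})$. The total failure probability is at most $n^2(K/6)^K/K!\le n^22^{-K}$. A set $A$ with $\kappa(A)=2^j$ meets two parts of $Q_{j+1}$, so $\tau(A)>K/(12\cdot 2^j)$.
\end{proof}

\subsection{Sampling the Edges}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:merge}, and fix an outcome satisfying Lemma~\ref{lem:times}. Put $B=12\rho/K$, with $\rho$ as in Lemma~\ref{lem:cutsample}. For each nonfinal value $P$ of $P_K$, run a fresh stream of $P$ for time $B\ell_P$, reusing $U_P$. Give each arrival of an edge $e$ the weight $1/(B\tau(e))$.

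Since $\sum_{P:\,e\in\delta(P)}\ell_P=\tau(e)$, the numbers of arrivals of the edges are independent Poisson variables with means $w_eB\tau(e)$. Also $B\tau(e)\ge\rho/\kappa(e)$. By Lemma~\ref{lem:cutsample}, the result is a sparsifier with high probability. The number of trials is Poisson with mean $2B\sum_PU_P\ell_P=O(\rho n)$. This gives the bound $O(n\log n/\eps^2)$ on both the queries and the size.

Store each partition as an array of labels. A trial or a value query then takes $O(n)$ time, and placing an arrival in a layer takes $O(Kn)$ time. All values $\tau(\{u,v\})$ can be tabulated in $O(n^2)$ time. For any fixed $u\in e$ we have $\tau(e)=\max_{v\in e\setminus\{u\}}\tau(\{u,v\})$, so each weight takes $O(n)$ time. The total is $O(K^2n^2+\rho n^2)$.
\end{proof}

\section{Spectral Sparsification with $\tilde O(n/\eps^2)$ Queries}\label{sec:spectral}

We may assume that $H$ is connected. Otherwise, find its components with Algorithm~\ref{alg:merge}, and join them in a tree by known unit edges of size two. A query to the enlarged hypergraph costs $O(1)$ queries to $H$. The added edges can be deleted from the final sparsifier, since shifting $x$ by a suitable constant on each component makes their energy zero and changes nothing else.

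We first show how to sample given an explicit upper bound on the energy. Metric embeddings were applied to hyperedges in a similar way by Bryant and Tupper~\cite{BT}.

\begin{lemma}\label{lem:refine}
Let $A$ be an explicit hypergraph with $\tilde O(n)$ edges and $\En_H\le2\En_A$. Using $O(n\log^2n\log r/\eps^2)$ queries and $\tilde O(n^3+n^2/\eps^2)$ time, we can sample a reweighted subhypergraph $H'$ of $H$ such that $|\En_{H'}-\En_H|\le\eps\En_A$ with high probability.
\end{lemma}

\begin{proof}
Obtain $G$ from $A$ by Lemma~\ref{lem:balance}, and apply Lemma~\ref{lem:bourgain} to $R_G$. For any vertex set $e$, define $d(e)=\frac{C\log n}{D}\sum_i\osc_e(g_i)$. Then $R_G(e)\le d(e)\le C\log n\cdot R_G(e)$.

Sort the values of $g_i$. Each gap between consecutive values defines a cut, and $\osc_e(g_i)$ is the total length of the gaps whose cuts $e$ crosses. So we have a list of at most $nD$ cuts $S$ with coefficients $c_S\ge0$ such that $d(e)=\sum_Sc_S\mathbf 1[e\text{ crosses }S]$. Query the value of each listed cut. Applying $\En_H\le2\En_A$ to indicator vectors gives
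\[
Z:=\sum_{e\in E}w_ed(e)=\sum_Sc_S\,w(\delta(S))\le2\sum_{e}w^A_ed(e)=O(n\log n).
\]
Choose $S$ with probability $c_Sw(\delta(S))/Z$ and query $\OED$ on it. This returns $e$ with probability $w_ed(e)/Z$. Now apply Lemma~\ref{lem:specsample} with accuracy $\eps/3$, noting that $\En_H+\En_G\le3\En_A$.
\end{proof}

The merge times supply a first upper bound. For every merge in $P_K$, say at time $t$, join a vertex of one merged part to a vertex of the other by an edge of weight $K/(12t)$. These edges form a spanning tree $F$.

\begin{lemma}\label{lem:tree}
If the conclusions of Lemma~\ref{lem:times} hold, then $n^{-3}\En_F\le\En_H\le Cn^2\En_F$.
\end{lemma}

\begin{proof}
The vertices of an edge $e$ are connected by tree edges created no later than $\tau(e)$, so $R_F(e)\le12n\tau(e)/K$. Also $\sum_ew_e\tau(e)=\sum_Pw(\delta(P))\ell_P=O(Kn)$. Thus $\En_H\le\sum_ew_eR_F(e)\,\En_F\le Cn^2\En_F$.

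A tree edge $\{u,v\}$ has weight at most $\kappa=\kappa(\{u,v\})$. By solidity, every cut separating $u$ from $v$ weighs at least $\kappa$. Given $x$, some gap between consecutive values lying between $x_u$ and $x_v$ has length at least $|x_u-x_v|/n$. The edges crossing that gap show that $\En_H(x)\ge\kappa(x_u-x_v)^2/n^2$. Sum over the tree edges.
\end{proof}

We now use $F$ as a regularizer and halve it repeatedly, as is done with the identity matrix in~\cite{KLMMS}. Because $F$ is already accurate within a polynomial factor, the number of rounds does not depend on the weights.

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
We maintain a number $\lambda$ and a hypergraph $A$ with $\tilde O(n)$ edges such that
\[
\tfrac12(\En_H+\lambda\En_F)\le\En_A\le3(\En_H+\lambda\En_F).
\]
By Lemma~\ref{lem:tree}, this holds for $\lambda=Cn^2$ and $A=\lambda F$. In each round, apply Lemma~\ref{lem:refine} with accuracy $1/6$ to get $H'$. The energy of $H'+\lambda F$ is between $1/2$ and $3/2$ times $\En_H+\lambda\En_F$. So the invariant survives if we replace $A$ by $H'+\lambda F$ and then halve $\lambda$.

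After $O(\log n)$ rounds we have $\lambda\le n^{-3}$, and hence $\En_A\le6\En_H$. One more application of Lemma~\ref{lem:refine}, with accuracy $\eps/18$, gives an explicit $(1\pm\eps/3)$-spectral sparsifier with $\tilde O(n/\eps^2)$ edges. To this hypergraph apply Lemma~\ref{lem:balance}, and then Lemma~\ref{lem:specsample} with $d=R_G$ and accuracy $\eps/6$. This uses no queries, and leaves a $(1\pm\eps)$-spectral sparsifier of $H$ of the stated size. Adding up the rounds gives the query and time bounds.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

Value queries are exact, so they can detect arbitrarily small changes in a known hypergraph. In both proofs we hide the change behind random noise in the weights.

\subsection{The Exponents in Theorem~\ref{thm:main} are Optimal}

The instance is a disjoint union of gadgets, each hiding one bit. A cut estimator determines all the bits. Each bit must therefore be learned with polynomially small error, and this is the source of the factor $\log n$. Gaussian noise is a standard tool against adaptive linear measurements; see, for example,~\cite{PW}.

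Fix an even $k\ge6$ with $k>3/\gamma$, let $\eps_0=2^{-k-6}$, and set
\[
L=\frac{\ln n}{\eps^2},\quad m=\lceil L^{1/k}\rceil,\quad D=m^k,\quad g=\Big\lfloor\frac n{km}\Big\rfloor,\quad\eta=2^{k+3}\eps,\quad q=\Big\lfloor\frac{\ln n}{16m^2\eta^2}\Big\rfloor.
\]
Implied constants may depend on $k$. We have $\eta\le1/8$, $m\to\infty$, and $g\ge\sqrt n$ for large $n$. Also $gq=\Theta(nL^{1-3/k})$, so the query budget $N=n(\log n/\eps^2)^{1-\gamma}$ is $o(gq)$.

A gadget is the complete $k$-partite $k$-uniform hypergraph with $m$ vertices in each class. It has $D$ edges. For each of $g$ disjoint gadgets, draw the following independently.
\begin{itemize}
\item A uniform bit $b$.
\item A vector $\xi\sim N(0,I_D/m)$, conditioned on $\|\xi\|_\infty\le1/2$.
\item A vector $\chi$ with $\chi_e=\prod_{v\in e}\sigma_v$, for uniform vertex signs $\sigma_v$, conditioned on $\max_S|\chi(\delta(S))|\ge2^{-k}D$.
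\end{itemize}
Both conditioning events have probability $1-o(1)$. For the first, even $\|\xi\|_\infty>1/4$ has probability at most $2De^{-m/32}$. For the second, take $S=\{v:\sigma_v=1\}$. With probability $1-o(1)$, it contains $(1/2+o(1))m$ vertices of each class. Then $\chi$ sums to $o(D)$ over all edges and to $(2^{1-k}+o(1))D$ over the uncut edges. Note also that $\chi$ and $-\chi$ have the same law, as we can flip the signs in one class.

Put $y_i=\mathbf 1+\xi_i+b_i\eta\chi_i\in[3/8,13/8]^D$. Gadget $i$ gets the weights $\Lambda^iy_i$, where $\Lambda$ is a large number chosen below. Leftover vertices are isolated.

\begin{lemma}\label{lem:decode}
There is a rule that, with probability $1-o(1)$ over the instance, recovers $b=(b_1,\dots,b_g)$ from any cut estimator.
\end{lemma}

\begin{proof}
For a set $S$ inside gadget $i$, the event $|\xi_i(\delta(S))|>\eps D$ has probability $O(e^{-\eps^2Dm/2})=O(n^{-m/2})$. There are at most $n2^{km}$ such sets, so with probability $1-o(1)$ none of these events occurs. Moreover, $\tilde f(S)/\Lambda^i$ is within $2\eps D$ of $y_i(\delta(S))$. Thus the largest difference between $\tilde f(S)/\Lambda^i$ and $|\delta(S)|$ over $S$ in gadget $i$ is at most $3\eps D$ if $b_i=0$, and at least $5\eps D$ if $b_i=1$.
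\end{proof}

A \emph{local measurement} returns $\langle a,y_i\rangle$ for one gadget $i$ and one vector $a\in\mathbb R^D$. We next show that separating the scales makes a query no more useful than a few local measurements.

\begin{lemma}\label{lem:local}
Let $\Lambda$ be large enough in terms of $n$, $\eps$ and $k$. If $b$ can be recovered with probability $\pi$ by $N$ oracle queries, then it can be recovered with probability $\pi-o(1)$ by $10N$ adaptive local measurements.
\end{lemma}

\begin{proof}
To simulate $\OED$ on $S$, pick $e\in\delta(S)$ with probability proportional to the scale $\Lambda^i$ of its gadget, read $w_e$, and accept with probability $w_e/(2\Lambda^i)\ge3/16$. Repeat until an edge is accepted. So, losing $o(1)$ in success probability, we may assume that the algorithm only asks for at most $10N$ values $\langle a,w\rangle$ with $a\in\{0,1\}^E$. We may also assume that it is deterministic and that its query vectors $a_1,a_2,\dots$ are linearly independent.

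Obtain $\tilde a_j$ from $a_j$ by subtracting a linear combination of $a_1,\dots,a_{j-1}$. Choose the combination to minimize the largest index $i_j$ of a gadget on which $\tilde a_j$ is nonzero, by a rule that depends only on $a_1,\dots,a_j$. Let $\hat a_j$ be the restriction of $\tilde a_j$ to gadget $i_j$. The vectors $\hat a_j$ are linearly independent. Indeed, if $\hat a_j$ were a combination of earlier $\hat a_l$ with $i_l=i_j$, then subtracting the same combination of the $\tilde a_l$ would lower $i_j$.

Given the earlier answers, the $j$th answer is equivalent to $r_j=\Lambda^{-i_j}\langle\tilde a_j,w\rangle$, so we may regard the algorithm as receiving $r_j$. The simulation gives it the local measurement $\langle\hat a_j,y\rangle$ instead, where $y=(y_1,\dots,y_g)$.

For a fixed query sequence we have $r=M_\Lambda y$, where $M_\Lambda$ tends, as $\Lambda\to\infty$, to the matrix $M$ with rows $\hat a_j$. This matrix has full row rank, and $y$ has a density given $b$. Hence $(b,M_\Lambda y)$ converges to $(b,My)$ in total variation. (Append the same rows to both matrices to make them invertible, and use the $L^1$-continuity of a density under linear changes of variables.) In either experiment, the success probability is a sum over query sequences of probabilities of events determined by $b$ and the answers. There are finitely many possible sequences, and they do not depend on $\Lambda$. So for large $\Lambda$ the two success probabilities differ by at most $1/n$, for every algorithm.
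\end{proof}

The next lemma says that $q$ measurements cannot tell $\chi$ from a much shorter vector whose entries are still bounded. We use two known facts.
\begin{itemize}
\item For any $A\in\mathbb R^{D\times q}$ and $\alpha>0$, there is a diagonal matrix $\Gamma$ with entries in $[0,1]$, at most $q/\alpha$ of them different from $1$, such that the orthogonal projection onto the column space of $\Gamma A$ has all diagonal entries at most $\alpha$~\cite[Theorem 2]{CLMMPS}.
\item A polynomial $z$ of degree $k$ in uniform signs satisfies $\Ex|z|^p\le(p-1)^{kp/2}(\Ex z^2)^{p/2}$ for $p\ge2$ (hypercontractivity; see~\cite{BLM}).
\end{itemize}

\begin{lemma}\label{lem:shift}
For every subspace $W\subseteq\mathbb R^D$ of dimension at most $q$, there is a linear map $\chi\mapsto u$ with $u-\chi\perp W$ such that, with probability $1-o(1)$ uniformly in $W$, we have $\|u\|_\infty\le2$ and $\|u\|_2^2\le4qm$.
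\end{lemma}

\begin{proof}
Let the columns of $A$ span $W$. Take $\Gamma$ as above with $\alpha=1/m$, and let $\Pi$ be the corresponding projection. Set $z=\Pi\Gamma\chi$ and $u=(I-\Gamma^2)\chi+\Gamma z$. Since $(\Gamma A)^T\Pi=(\Gamma A)^T$, we have $A^Tu=A^T\chi$. The first term of $u$ has at most $qm$ nonzero entries, all in $[-1,1]$. It remains to show that $\|z\|_2^2\le qm$ and $\|z\|_\infty\le1$ with probability $1-o(1)$.

We may ignore the conditioning of $\chi$, and then $\Ex\chi\chi^T=I$. So $\Ex\|z\|_2^2\le q$, and Markov's inequality gives the first bound. Also $\Ex z_e^2\le\Pi_{ee}\le1/m$. Hypercontractivity with $p=2k+2$ gives $\Pr[|z_e|>1]=O(m^{-k-1})$. A union bound over the $m^k$ edges gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Lemmas~\ref{lem:decode} and~\ref{lem:local}, it suffices to show that a deterministic algorithm making $o(gq)$ local measurements recovers $b$ with probability $o(1)$. For each $i$, its transcript specifies a subspace $W_i$ and the projection $p_i$ of $y_i-\mathbf 1$ onto $W_i$. Each measurement concerns one gadget and is determined by the earlier answers, so the likelihood of a transcript factors over the gadgets. Given the transcript, the bits are therefore independent, and the odds of $b_i=1$ are
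\[
\theta_i=\frac{\Ex_\chi\int_{p_i+W_i^\perp}\psi(z-\eta\chi)\,dz}{\int_{p_i+W_i^\perp}\psi(z)\,dz},
\]
where $\psi$ is the density of $\xi$.

Suppose that $\dim W_i\le q$. In the numerator we may replace $\chi$ by the vector $u$ of Lemma~\ref{lem:shift}, since they differ by an element of $W_i^\perp$. If $u$ satisfies the bounds of that lemma and $\|z\|_\infty\le1/4$, then both points $z\pm\eta u$ lie in the support of $\psi$, and
\[
\tfrac12\big(\psi(z-\eta u)+\psi(z+\eta u)\big)\ge e^{-m\eta^2\|u\|_2^2/2}\,\psi(z)\ge n^{-1/8}\psi(z).
\]
As $u$ and $-u$ have the same law, we get $\theta_i\ge\frac12n^{-1/8}\beta_i$, where
\[
\beta_i=\Pr\big[\|\xi_i\|_\infty\le1/4\ \big|\ \text{transcript},\ b_i=0\big].
\]

For every $i$ we have $\Ex[\beta_i\mid b_i=0]=1-o(1)$. We also have $\Ex[\theta_i\mid b_i=0]\le1$, since $\theta_i$ is a likelihood ratio. So the expected number of gadgets with $b_i=0$ and either $\beta_i<1/2$ or $\theta_i>4n^{1/8}$ is $o(g)$. Only $o(g)$ gadgets have $\dim W_i>q$. Thus, with probability $1-o(1)$, at least $g/3$ gadgets satisfy $\frac14n^{-1/8}\le\theta_i\le4n^{1/8}$. Given such a transcript, any guess for $b$ is correct with probability at most $(1-\frac15n^{-1/8})^{g/3}=o(1)$.
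\end{proof}

\subsection{$\OVA$ Queries Alone Do Not Give an Efficient Cut Estimator}

Let $V=U\cup\{v_0\}$ with $|U|=s=n-1$. All edges will have the form $A\cup\{v_0\}$ with $\emptyset\ne A\subseteq U$. We name a cut by its nonempty side $Z\subseteq U$. If edge $A\cup\{v_0\}$ has weight $a_A$, then the cut has value $a[Z]:=\sum_{A:A\cap Z\ne\emptyset}a_A$.

We will plant a parity on a hidden set $T$. As in statistical query lower bounds for conjunctions~\cite{F}, it changes the cut $T$ noticeably and most other cuts very little. The new difficulty is to cancel these small changes exactly. For this we use the probabilistic polynomials for OR of~\cite{ABFR}.

\begin{lemma}\label{lem:interp}
For $q\ge2$ there is a $d=O(\log n\log q)$ with the following property. Let $\mathcal Z$ be a family of at most $q$ nonempty subsets of $U$, and let $h:\mathcal Z\to\mathbb Z$. Then there is an integer vector $a$, supported on nonempty sets of size at most $d$, such that $a[Z]=h(Z)$ for all $Z\in\mathcal Z$ and $\|a\|_1\le q(2n)^d\max|h|$.
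\end{lemma}

\begin{proof}
Encode $Y\subseteq U$ by the variables $x_i=\mathbf 1[i\notin Y]$, and fix $Z\in\mathcal Z$. For $R\subseteq U$, the function $1-|R\cap(Y\triangle Z)|$ equals $1$ at $Y=Z$. It is affine in $x$, with integer coefficients of total absolute value at most $2n$. Choose $j$ uniformly from $\{1,\dots,\lceil\log s\rceil+1\}$, and put each element in $R$ independently with probability $2^{-j}$. For $Y\ne Z$, some $j$ has $2^{-j}|Y\triangle Z|\in(1/4,1/2]$. For that $j$, the function vanishes at $Y$ with probability at least $1/8$. Hence some product $p_Z$ of $d=O(\log n\log q)$ such functions vanishes on every member of $\mathcal Z\cup\{\emptyset\}$ other than $Z$.

Expand $p=\sum_Zh(Z)p_Z$ as $\sum_Ac_A\prod_{i\in A}x_i$, using $x_i^2=x_i$. Then $\|c\|_1\le q(2n)^d\max|h|$ and $\sum_Ac_A=p(\emptyset)=0$. So $h(Z)=\sum_{A\cap Z=\emptyset}c_A=-\sum_{A\cap Z\ne\emptyset}c_A$. Take $a_A=-c_A$ for $A\neq\emptyset$.
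\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Put $k=\lfloor\log(1/\eps)\rfloor-4$ and $q=\lfloor n^{k/4}\rfloor$. Then $1\le k\le n^{1/3}$ and $\log(1/\eps)\le6k$, so the algorithm makes at most $q$ queries. Take $d$ from Lemma~\ref{lem:interp}, and note that $q(2n)^d=2^{o(\sqrt n)}$. Put $M=\lfloor2^s/n^d\rfloor$ and $\Delta=q(2n)^d2^{s-\sqrt n}$.

Let $\xi_A$ be independent and uniform in $\{0,\dots,M-1\}$ for $1\le|A|\le d$, and let $\xi_A=0$ otherwise. There are at most $n^d$ random coordinates. Let $T$ be a uniform $k$-subset of $U$, and put $\chi_A=(-1)^{|A\cap T|}$. The input is equally likely to be $H_0(\xi)$, with multiplicities $1+\xi_A$, or $H_T(\xi)$, with multiplicities $1+\xi_A+\chi_A$. It suffices to consider a deterministic algorithm on this distribution. Since $\chi$ sums to zero over all subsets of $U$,
\[
\chi[Z]=-\sum_{A\subseteq U\setminus Z}\chi_A=-2^{s-|Z|}\,\mathbf 1[T\subseteq Z].
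\]

Call $\xi$ \emph{good for $T$} if two conditions hold: every random coordinate lies in $[\Delta,M-1-\Delta]$, and the run on $H_0(\xi)$ queries no set $Z\supseteq T$ with $|Z|\le\sqrt n$. The first fails with probability at most $2n^d(\Delta+1)/M=o(1)$. The run on $H_0(\xi)$ is independent of $T$, so the second fails with probability at most $q(\sqrt n/s)^k=o(1)$.

Fix $T$, let $\xi$ be good, and let $\mathcal Z$ be the family queried on $H_0(\xi)$. Then $|\chi[Z]|\le2^{s-\sqrt n}$ on $\mathcal Z$. Lemma~\ref{lem:interp} gives a vector $a$, which we choose as a function of $T$ and $\mathcal Z$ only, with $\|a\|_1\le\Delta$ and $a[Z]=\chi[Z]$ on $\mathcal Z$. So $\xi'=\xi-a$ is a valid noise vector, and the runs on $H_0(\xi)$ and $H_T(\xi')$ are identical. The map $\xi\mapsto\xi'$ is injective, because the run on $H_T(\xi')$ determines $\mathcal Z$ and hence $a$.

The values of the cut $T$ in these two hypergraphs differ by $2^{s-k}+a[T]\ge2^{s-k-1}$, and both are at most $2^{s+1}$. A common estimate would force their difference to be at most $\eps2^{s+2}\le2^{s-k-2}$. So the algorithm fails on $H_0(\xi)$ or on $H_T(\xi')$. The noise is uniform and the map is injective, so the failure probabilities on $H_0$ and on $H_T$ sum to at least $\Pr[\xi\text{ is good for }T]$. Averaging over $T$, the algorithm fails with probability at least $1/2-o(1)$.
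\end{proof}

\section{Concluding Remarks}\label{sec:end}

We showed that $O(n\log n/\eps^2)$ cut value and edge sampling queries suffice to sparsify any hypergraph, and that the exponents of $n$, $\log n$, and $1/\eps$ in this bound are optimal. The bounds do not match up to a constant factor: Theorem~\ref{thm:lb} loses a factor $(\log n/\eps^2)^\gamma$, and it uses real weights of very different magnitudes. We do not know whether the logarithm is needed for unweighted hypergraphs, or whether spectral sparsifiers need more queries than cut sparsifiers. For value queries alone, Theorem~\ref{thm:value} leaves open an algorithm with $n^{g(\eps)}$ queries. It would be interesting to know whether $n^{O(\log(1/\eps))}$ queries suffice.

\end{document}
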